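# Solitary waves in a two-dimensional nonlinear Dirac lattice: continuation to all couplings and an instability that survives the continuum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the centered-difference Dirac equation with onsite Kerr nonlinearity in two dimensions. For all frequencies close enough to the upper band edge, we prove that the 1-, 2- and 9-site states of the uncoupled lattice continue to every coupling, and that the 9-site family converges to the continuum soliton. This family is unstable at every positive coupling. It carries two complex eigenvalue quartets, which we compute asymptotically. They persist as the lattice spacing tends to zero, although the continuum equation does not have them. For the 1- and 2-site families we find the exact limiting coupling that separates exponential instability from stability to all orders.

## I. Introduction

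Binary waveguide arrays realize nonlinear Dirac equations in optics [1]. It is therefore natural to ask which lattice solitons correspond to continuum ones, and whether they have the same stability.

Cuevas-Maraver, Kevrekidis, Aceves and Saxena [2] studied this numerically in two dimensions. They traced the continuum soliton to a 9-site state at zero coupling, and continued 1- and 2-site states to large coupling. They also observed, without explanation, that the 1- and 2-site spectra nearly coincide and that the 9-site soliton keeps an oscillatory instability on fine lattices.

The available continuation theorems are local. MacKay and Aubry [3] treat small coupling. Jenkinson and Weinstein [4] construct on-site and off-site solitons of the discrete nonlinear Schrödinger (DNLS) equation near its continuum limit. Even for DNLS, rigorous continuation over the whole range is listed as an open task in [5]. Borrelli and Carlone [6] construct continuum Dirac solitons near the band edge, and Boussaïd and Comech [7] analyze stability there for the Soler model. Closest to our instability result, Jacobs and Khare [8] identify fermion doubling as the source of spacing-independent unstable eigenvalues in a one-dimensional model, and compute them numerically.

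Here we prove the global continuation seen in [2] and determine growth rates uniformly up to infinite coupling. The results hold on a frequency interval $(\omega_0,1)$ whose length we do not estimate. Section II sets up the models, Sec. III states and proves the results, and Sec. IV lists what remains open.

## II. Theoretical Setup

### A. Continuous model

With unit mass and nonlinearity, the model of [2] is
$$
\begin{aligned}
i\partial_t\psi_1&=-(i\partial_x+\partial_y)\psi_2+(1-|\psi_1|^2)\psi_1,\\
i\partial_t\psi_2&=-(i\partial_x-\partial_y)\psi_1-(1+|\psi_2|^2)\psi_2 .
\end{aligned}\tag{1}
$$
Put $\mu=1-\omega$, $\varepsilon=\mu/(1+\omega)$, $\tau=\mu t$ and $(\psi_1,\psi_2)=\sqrt\mu\,e^{-i\omega t}(U,i\sqrt\varepsilon\,V)$. Multiply $x$ and $y$ by $\sqrt{1-\omega^2}$. With $D_\pm=\partial_\pm:=\partial_x\pm i\partial_y$, Eq. (1) becomes exactly
$$
iU_\tau=U+D_-V-|U|^2U,\qquad i\varepsilon V_\tau=-V-D_+U-\eta|V|^2V,\tag{2}
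$$
where $\eta=\varepsilon^2$. We will sometimes vary $\eta$ independently. Stationary states $\Phi=(U,V)$ solve $\mathcal D\Phi=F(\Phi)$, where
$$
\mathcal D\Phi=(U+D_-V,\,-V-D_+U),\qquad F(\Phi)=(|U|^2U,\ \eta|V|^2V).
$$

To linearize, identify $\mathbb C$ with $\mathbb R^2$, write $J$ for multiplication by $i$, and complexify. Explicit real vectors keep their complex notation. The bracket $\langle\cdot,\cdot\rangle$ is the bilinear extension of the real $L^2$ product. Perturbations $e^{\lambda t}f$, with $\lambda=\mu\Lambda$ and $f=(a,b)$, satisfy
$$
\mathcal T(\Lambda)f:=(\mathcal D-\mathcal N-\Lambda JE)f=0 .\tag{3}
$$
Here $E=\mathrm{diag}(1,\varepsilon)$, $\mathcal N=\mathrm{diag}(N_U,\eta N_V)$ and $N_Ua=2|U|^2a+U^2\bar a$. Eliminating $b$ leaves
$$
T(\Lambda)=-D_-(1+\eta N_V+\varepsilon\Lambda J)^{-1}D_++1-N_U-\Lambda J.\tag{4}
$$
Off the imaginary axis the spectrum consists of isolated eigenvalues, symmetric about both axes. The growth rate is $\gamma=\sup\operatorname{Re}\lambda$.

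At $\eta=0$ there is the solution $(R,-\partial_+R)$, where $R(r)$ is the Townes soliton. We use the following standard facts [9,10].

- Up to translation, $R$ is the only positive decaying solution of $\Delta R=R-R^3$. It satisfies $R'<0$, $R'/R\to-1$ and $\int|\nabla R|^2=\int R^2=:N$.
- $L_-=1-\Delta-R^2$ is nonnegative, with kernel spanned by $R$.
- $L_+=1-\Delta-3R^2$ is nonnegative on $R^\perp$, with kernel spanned by $R_x,R_y$.
- $\int f^4\le(2/N)\int f^2\int|\nabla f|^2$ on $H^1(\mathbb R^2)$.

With $R_1=R+rR'$, differentiation gives
$$
L_+R_1=-2R,\qquad L_-(r^2R)=-4R_1,\qquad L_-(xR)=-2R_x.\tag{5}
$$
Our results involve these integrals over $\mathbb R^2$:
$$
\Sigma=\int r^2R^2,\qquad G=\int R'^4,\qquad C_*^2=\frac1{4N}\int(\Delta R)^2,
$$
$$
A=-\int R'^2\Big(R''-\frac{R'}r\Big)\Delta R,\qquad B=-\int R'^2\,(R\Delta R+R'^2).
$$

### B. Discrete model

The lattice model replaces $\partial_x\psi$ in (1) by $C(\psi_{n+1,m}-\psi_{n-1,m})$, and likewise $\partial_y\psi$, on $\mathbb Z^2$. The spacing is $h=1/(2C)$. Equations (2)–(4) then hold with centered differences of spacing
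$$
\delta=h\sqrt{1-\omega^2}=\frac{\sqrt\varepsilon}{(1+\varepsilon)C}.
$$
At $C=0$, the 1-, 2- and 9-site states have $V=0$, and $U$ is the indicator of $\{(0,0)\}$, $\{(0,0),(0,1)\}$ and $\{-1,0,1\}^2$, respectively.

As for naive lattice fermions [11], the system splits into two independent *halves*. One consists of $U$ at even $n+m$ and $V$ at odd $n+m$. The other is its translate by $(0,1)$. A localized solution on one half, added to its translate, is thus again a solution. **The two solutions have the same spectrum, for every $\omega$ and $C$.** Indeed, an empty half contributes only the free spectrum, which is the essential spectrum of an excited half. This produces the 2-site family from the 1-site family, so we need only treat the 1- and 9-site cases.

At $\eta=0$ the stationary equation splits further:
$$
-\Delta_\delta U+U=|U|^2U,\qquad \Delta_\delta=D_-D_+ .\tag{6}
$$
This is a separate DNLS equation on each sublattice $\Gamma_s=s+2\mathbb Z^2$, $s\in\{0,1\}^2$. In the 1-site case only $\Gamma_{00}$ is *excited*. In the 9-site case all four are, with $1+2+2+4$ sites.

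We call a state *symmetric* if it is fixed by the symmetries
$$
(U,V)\mapsto(\bar U,\bar V)(x,-y),\qquad (U,V)\mapsto(U,iV)(y,-x).\tag{7}
$$
Then $\operatorname{Re}U$ is even and $\operatorname{Im}U$ is odd in each variable, and $U$ is real on the axes and diagonals.

## III. Analytical Results

We write $O(\mu^\infty)$ for a quantity that is $O(\mu^j)$ for every $j$.

**Theorem 1.** *There are $\omega_0<1$ and $K>0$ such that, for each $\omega\in(\omega_0,1)$ and $k\in\{1,2,9\}$, there is a connected set $\mathcal C_k\subset[0,\infty)\times\ell^2$ of nonzero stationary solutions $(C,\psi)$ with these properties.*

*(a) It contains a solution for every $C\ge0$. Its only member at $C=0$ is the $k$-site state.*

*(b) For $C\ge K\sqrt\mu$ it is a smooth curve parametrized by $C$. On $\mathcal C_9$, $\sup_{n,m}|\psi_{n,m}-\phi_\omega(nh,mh)|=O(h^2)$ as $h\to0$. Here $\phi_\omega=(u(r),iv(r)e^{i\theta})$ is the soliton of (1) that bifurcates from $R$.*

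*(c) Every member of $\mathcal C_9$ with $C>0$ is spectrally unstable.*

**Theorem 2.** *Fix $C_0>0$ and put $\kappa=1-C_*^2/C^2$. The following hold as $\omega\to1$.*

*(a) We have $A,B>0$. Uniformly in $C\ge C_0$, the 9-site soliton has two quartets, one on each half, of the form*
$$
\lambda=\pm\sqrt{\frac A{2N}}\;\mu^2(1+o(1))\ \pm\ i\,\frac B{2N}\,\mu^3(1+o(1)).\tag{8}
$$

*(b) Uniformly in $C\ge C_0$, its growth rate is $\gamma=\mu^{3/2}(\xi_*+o(1))$, where $\xi_*$ is the largest real part of a root of*
$$
(\Sigma\xi^2+8N\kappa)(\Sigma\xi^4+8N\kappa\xi^2+4G).
$$
*Thus $\xi_*>0$ exactly when $\kappa<\kappa_*:=\sqrt{\Sigma G}/(2N)$. If $\kappa-\kappa_*$ stays above a positive constant, $\gamma$ is attained by (8).*

*(c) For fixed $C<C_*$, the 1- and 2-site solitons have a real unstable eigenvalue, and $\gamma=\sqrt{8N|\kappa|/\Sigma}\,\mu^{3/2}(1+o(1))$. For any $C_1>C_*$, they have $\gamma=O(\mu^\infty)$ uniformly in $C\ge C_1$.*

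*(d) The continuum soliton $\phi_\omega$ has no unstable eigenvalue with $|\lambda|\le1$, and its growth rate is $O(\mu^\infty)$.*

By (a) and (d), the 9-site growth rate does not converge to the continuum one as $h\to0$, although the profile does. For orientation only, the published value $\int R^6\approx6.07N$ [12] and the identity $\int(\Delta R)^2=\int R^6-3N$ give $C_*\approx0.88$.

### A. Continuous model: the signs of $A$ and $B$

**Lemma 1.** *$A\ge G/3$ and $B>0$.*

*Proof.* Put $p=-rR'/R$ and $q=r^2R^2$, and let a dot denote $r\,d/dr$. Then
$$
\dot p=p^2+q-r^2,\qquad \dot q=2q(1-p).
$$
A Gaussian in the inequality of Sec. II A gives $N\le4\pi$. The radial equation and Cauchy–Schwarz then give
$$
R'^2-R^2+\tfrac12R^4=2\int_r^\infty\frac{R'^2}{\rho}\,d\rho\ \ge\ \frac{2\,(R^2/2)^2}{N/2\pi}\ \ge\ \tfrac14R^4 .
$$
This says $\dot p\ge3q/4$, so $p$ increases. While $p\le1$ we have $\dot q\le\frac83(1-p)\dot p$, hence $q\le\frac43(2p-p^2)$. Afterwards $q$ decreases. Therefore $r^2R^2\le4/3$ everywhere.

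Integrating by parts, with $\Delta R=R-R^3$ and $\int_0^\infty R'^3\Delta R\,dr=\int_0^\infty R'^4r^{-1}dr$, we obtain
$$
A=\frac13\int R'^4\Big(1+\frac4{r^2}-3R^2\Big)\ge\frac G3 .
$$

Next, $y=p^2-p-r^2$ satisfies $\dot y=(2p+1)y+(2p-1)q+p$. If $y\ge0$ at some $r>0$, then $p>1$ and $\dot y\ge3y+1$ from there on. This contradicts $p\sim r$, so $y<0$.

The function $\dot p-2p$ vanishes at $r=0$ and has dot derivative $2py<0$. Hence $p/r^2$ is strictly decreasing. Using $\int_0^\infty(rRR'^3)'dr=0$, we find
$$
B=-\frac{4\pi}3\int_0^\infty R'^3\,(rR)'\,dr=-\frac\pi3\int_0^\infty(rR)^4\big[(p/r^2)^3\big]'dr>0.\qquad\square
$$

### B. Discrete model near the continuum limit

We identify a sequence on $\delta\Gamma_s$ with its interpolant whose Fourier transform is supported in $|k_x|,|k_y|\le\pi/(2\delta)$. Up to a constant factor this is an isometry into $L^2$. Let $\Pi$ be the Fourier projection onto that square, and let $I$ denote sampling followed by interpolation. The aliasing formula and Cauchy–Schwarz give
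$$
\|(I-1)f\|_{H^j}+\|(\Pi-1)f\|_{H^j}\lesssim\delta^{l-j}\|f\|_{H^l},\qquad l\ge\max(j,2).\tag{9}
$$

Each field is now four functions on $\mathbb R^2$, indexed by $s$. We have $D_\pm=S_1d_x\pm iS_2d_y$, where $S_j$ flips $s_j$ and $d_x$ has symbol $i\sin(\delta k_x)/\delta$. Outside the square we give $d_x,d_y$ the symbols $ik_x,ik_y$. We replace $F$ by $IF$, and $\mathcal N$ by the symmetric operator $I\mathcal N\Pi$. This extension adds no stationary solutions and no eigenvalues with $|\Lambda|<1$.

At $\delta=0$ we set $I=\Pi=1$. Equation (1) is then the restriction to four equal copies. Let $\Phi_*$ be the solution at $\eta=\delta=0$ with $U_s=R$ on the excited sublattices and $U_s=0$ on the others.

**Lemma 2.** *For small $\eta,\delta\ge0$ there is a unique symmetric solution $\Phi(\eta,\delta)$ in a fixed $H^2$ ball about $\Phi_*$. It is uniformly bounded in every $H^j$, and $\Phi(\eta,\delta)=\Phi(\eta,0)+O(\delta^2)$ in $H^2$. Both $\Phi$ and $\partial_\eta\Phi$ are continuous at $(0,0)$.*

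*Proof.* Since $\mathcal D^2=1-\Delta_\delta$, the operator $\mathcal D^{-1}$ gains one derivative uniformly in $\delta$. By (9) and comparison of symbols, $\mathcal D^{-1}I$ converges in operator norm on the algebra $H^2$ as $\delta\to0$.

The linearization of $\Phi=\mathcal D^{-1}IF(\Phi)$ at $\Phi_*$ is the identity plus a compact operator. Its kernel comes from $iR,R_x,R_y$, which symmetry excludes. The uniform contraction principle gives existence, uniqueness and continuity. Iterating the equation gives the $H^j$ bounds. Finally, $\Phi(\eta,0)$ solves the equation with spacing $\delta$ up to $O(\delta^2)$. $\square$

By uniqueness, $U$ is real when $\eta=0$, and the 1-site solution vanishes on one half. In the 9-site case at $\delta=0$, the contraction preserves four equal copies of the form $(u(r),v(r)e^{i\theta})$. This gives $\phi_\omega$, as in [6]. For $\delta>0$, the implicit function theorem in $\ell^2$ gives smooth dependence on $C$.

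**Lemma 3.** *Let $\eta=\varepsilon^2$ and $(\varepsilon,\delta)\to0$. Each eigenvalue with $\operatorname{Re}\lambda\ne0$ satisfies either $\Lambda=o(1)$, or $|\operatorname{Im}\lambda|\ge3/2$ and $\operatorname{Re}\lambda=O(\mu^\infty)$.*

*Proof.* In the unscaled variables the eigenvalue equation is
$$
(H_0-\omega-z\sigma)f=\mathcal Wf,\qquad z=i\lambda,\qquad\|f\|=1 .
$$
Here $H_0$ is the free Dirac operator, $\sigma=-iJ$ is a Hermitian involution commuting with it, and $\|\mathcal W\|=O(\mu)$. We may assume $\operatorname{Re}z\ge0$.

Since $z$ is not real, the components $f_\pm$ on which $\sigma=\pm1$ have equal norms. So both $\omega+z$ and $\omega-z$ are within $O(\mu)$ of $\operatorname{spec}H_0\subset\mathbb R\setminus(-1,1)$. Hence either $\operatorname{Re}z\ge3/2$ or $z=O(\mu)$.

*Case $\operatorname{Re}z\ge3/2$.* The operator $\mathcal E=|H_0|$ is a Fourier multiplier on each sublattice, with Lipschitz constant $O(\sqrt\mu)$ in $k$. By the $H^j$ bounds, $\mathcal W$ is $O(\mu^\infty)$ between spectral sets of $\mathcal E$ that are a fixed distance apart.

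Let $P_t$ project onto $|\mathcal E-\operatorname{Re}z|\le t$. On the range of $P_{1/2}$, the operator $H_0-\omega-z\sigma$ has a uniformly bounded inverse. Thus $\|P_tf\|\lesssim\mu\|P_{t'}f\|+O(\mu^\infty)$ for fixed $t<t'\le1/2$. Iteration gives $P_{1/4}f=O(\mu^\infty)$.

Consequently $g=1_{\{\mathcal E>\operatorname{Re}z\}}f$ solves the eigenvalue equation up to $O(\mu^\infty)$. The free operator also has a uniformly bounded inverse on the subspaces containing $g_-$ and $(f-g)_+$, so both are $O(\mu)$. Hence $\langle\bar g,\sigma g\rangle=\frac12+o(1)$. Pairing the equation with $\bar g$ and taking imaginary parts gives $\operatorname{Im}z=O(\mu^\infty)$.

*Case $z=O(\mu)$.* Suppose $\Lambda\to\Lambda_0\ne0$ along a sequence. Pair (3) with $\bar f$. Since $\operatorname{Re}\Lambda\ne0$, we get $\langle\bar f,(\mathcal D-\mathcal N)f\rangle=0$. As $b=-(1+O(\varepsilon))D_+a$, this reads
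$$
(1+O(\varepsilon))\|D_+a\|^2+\|a\|^2=\langle\bar a,IN_Ua\rangle .
$$
Normalize the left side to $1$ and pass to a weak $H^1$ limit $a_0$. The right side converges to its value at $a_0$, because $U$ converges in $H^2$, $R$ decays, and frequencies above $k_0$ carry $L^2$ norm $O(1/k_0)$. Therefore
$$
a_0\ne0,\qquad La_0=\Lambda_0Ja_0,\qquad\langle\bar a_0,La_0\rangle\le0 ,
$$
where $L$ is $L_+\oplus L_-$ on excited copies and $1-\Delta$ on the others.

Pairing with $JR$ shows that $a_0\perp R$ on each excited copy. On that subspace $L\ge0$, so $a_0$ minimizes the form there and $La_0$ is a multiple of $R$ on each copy. Then $a_0$ is a multiple of $JR$ on each copy. This forces $La_0=0$, a contradiction. $\square$

**Reduction of the small eigenvalues.** Let $e_j$ run over the *phase* vectors $(iR,0)$ and the *translation* vectors $(R_x,0),(R_y,0)$ of the excited copies. Define $f_j(\Lambda)$ and the matrix $M(\Lambda)$ by
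$$
\mathcal T(\Lambda)f_j=\sum_lM_{lj}\frac{e_l}{\|e_l\|^2},\qquad\langle e_l,f_j\rangle=\langle e_l,e_j\rangle .\tag{10}
$$
After applying $\mathcal D^{-1}$, this system is norm-continuous on $H^2$ at $\Lambda=\varepsilon=\eta=\delta=0$, and invertible there. Hence $M$ is analytic on a fixed disc, and the eigenvalues in that disc are the zeros of $\det M$.

Since $\mathcal T(\Lambda)^T=\mathcal T(-\Lambda)$, we have $M(\Lambda)^T=M(-\Lambda)$. Also $M$ is real for real $\Lambda$. For two sets of parameter values, (10) gives
$$
M_{lj}(\Lambda)-\tilde M_{lj}(\tilde\Lambda)=\big\langle\tilde f_l(-\tilde\Lambda),\,[\mathcal T(\Lambda)-\tilde{\mathcal T}(\tilde\Lambda)]\,f_j(\Lambda)\big\rangle .\tag{11}
$$
The two halves do not couple. Rotation by $\pi$ separates the phase block from the translation block.

Gauge invariance gives $\mathcal T(0)J\Phi=0$. Differentiating the stationary equation and using (9) gives $\mathcal T(0)\partial_{x,y}\Phi=O(\delta^\infty)$. Both relations hold on each half separately, and on each copy separately when $\eta=0$. So for a subsystem with a single excited copy,
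$$
M^{\rm ph}(0)=0,\qquad M^{\rm tr}(0)=O(\delta^\infty),\qquad \partial_\Lambda M^{\rm tr}(0)=O(\delta^\infty).\tag{12}
$$
The last relation follows from (11) and $\langle\partial_x\Phi,JE\partial_y\Phi\rangle=0$, which is an integration by parts. For the continuum equation, all three quantities vanish.

Write $M=M^0+\eta M^1$, where $M^0=M|_{\eta=0}$. Put $\rho^2=\varepsilon+\delta^2$ and $\alpha=N(\varepsilon-C_*^2\delta^2)$.

**Lemma 4.** *Let $(\varepsilon,\eta,\delta)\to0$.*

*(a) $M^0$ is diagonal and even in $\Lambda$. Its phase and translation entries are, respectively,*
$$
-(\alpha+O(\rho^4))\Lambda^2-\Big(\frac\Sigma{16}+o(1)\Big)\Lambda^4+O(\Lambda^6),\qquad O(\delta^\infty)+\Big(\frac N4+o(1)\Big)\Lambda^2+O(\Lambda^4).
$$

*(b) $M^1$ converges uniformly on the disc. On each half of the 9-site soliton, the limit splits into blocks $M^\pm$ acting on the normalized sum and difference of the two copies. Their phase entries at $\Lambda=0$ are $0$ and $-G$, respectively. Their translation parts are*
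$$
M^{+,\rm tr}=O(\Lambda^2),\qquad M^{-,\rm tr}=\begin{pmatrix}-A/2&-B\Lambda\\B\Lambda&-A/2\end{pmatrix}+O(\Lambda^2).
$$

*Proof.* (a) At $\eta=0$ the operator (4) acts on each copy separately and commutes with $x\mapsto-x$ and $y\mapsto-y$. So $M^0$ is diagonal, and therefore even. With $L^\delta=L^\delta_+\oplus L^\delta_-$ the linearization of (6),
$$
T(\Lambda)=L^\delta-\Lambda J(1-\varepsilon\Delta_\delta)+\varepsilon^2\Lambda^2\Delta_\delta+O(\Lambda^3).
$$
The $\Lambda^2$ coefficient of the phase entry is thus
$$
(1+O(\delta^2))\big\langle(1-\varepsilon\Delta_\delta)U,\ (L^\delta_+)^{-1}(1-\varepsilon\Delta_\delta)U\big\rangle+O(\varepsilon^2).
$$
By (5), the term linear in $\varepsilon$ is $\varepsilon\langle\Delta R,R_1\rangle+O(\varepsilon\delta^2)=-\varepsilon N+O(\varepsilon\delta^2)$.

For the remaining term, consider $-\Delta_\delta U_\nu+\nu U_\nu=IU_\nu^3$. On smooth functions $\Delta_\delta=\Delta+\delta^2P+O(\delta^4)$, with $P=(\partial_x^4+\partial_y^4)/3$. First-order perturbation and scaling give
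$$
\|U_\nu\|^2=N-\delta^2\nu\langle R_1,PR\rangle+O(\delta^4)=N-2NC_*^2\delta^2\nu+O(\delta^4).
$$
The contraction argument applies for complex $\nu$ near $1$, so this expansion may be differentiated. We obtain
$$
\langle U,(L_+^\delta)^{-1}U\rangle=-\tfrac12\partial_\nu\|U_\nu\|^2=NC_*^2\delta^2+O(\delta^4).
$$

At $\varepsilon=\delta=0$, by (5), the first components of the $f_j$ are
$$
a^{\rm ph}=iR+\tfrac\Lambda2R_1-\tfrac{\Lambda^2}8\,i(r^2+{\rm const})R+\dots,\qquad a^x=R_x-\tfrac\Lambda2\,ixR+\dots\tag{13}
$$
The $\Lambda^4$ phase coefficient is then $\langle R_1,r^2R\rangle/16=-\Sigma/16$. The $\Lambda^2$ translation coefficient is $-\langle R_x,xR\rangle/2=N/4$. The constant terms are given by (12).

(b) Convergence follows from (11) and Lemma 2, and the limit may be computed at $\varepsilon=\delta=0$. There the four copies of $\Phi$ are equal, so we can diagonalize $S_1$ and $S_2$. Up to the sign of $b$, the sector $S_1S_2=1$ is the continuum linearization, and (12) gives the claims about $M^+$.

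In the sector $S_1S_2=-1$, the operators $\partial_+$ and $\partial_-$ are interchanged while $N_V$ is unchanged. In (11), the variation of $N_U$ contributes equally to both sectors. Therefore
$$
M^-_{lj}-M^+_{lj}=(q_+-q_-)\big(a_l(-\Lambda),a_j(\Lambda)\big),
$$
where, for real vectors,
$$
q_\pm(a,a')=\int R'^2\operatorname{Re}\big[2\,\partial_\pm a\,\overline{\partial_\pm a'}+e^{-2i\theta}\,\partial_\pm a\,\partial_\pm a'\big].
$$
With $Y=R''-R'/r$, we have
$$
\partial_\pm(iR)=iR'e^{\pm i\theta},\qquad\partial_\pm R_x=\tfrac12(\Delta R+Ye^{\pm2i\theta}),\qquad\partial_\pm(iyR)=\mp\big[R+\tfrac12rR'(1-e^{\pm2i\theta})\big].
$$
Averaging over $\theta$ gives
$$
(q_+-q_-)(iR,iR)=-G,\qquad(q_+-q_-)(R_x,R_x)=\tfrac12\int R'^2Y\Delta R=-\tfrac A2,
$$
$$
q_-(R_x,iyR)=-B,\qquad q_+(R_x,iyR)=-\pi\int_0^\infty(rRR'^3)'dr=0 .
$$
Rotation by $\pi/2$ gives $q_\pm(R_x,R_y)=0$ and $q_\pm(R_y,ixR)=-q_\pm(R_x,iyR)$. Substituting (13) completes the proof. $\square$

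**Proof of Theorem 2.** Now $\eta=\varepsilon^2$, $\delta^2=O(\varepsilon)$, $\varepsilon\sim\mu/2$ and $\alpha=N\kappa\varepsilon+O(\varepsilon^2)$. By Lemma 3, only the zeros of $\det M$ in a small disc matter. By Lemma 4(a) and Rouché's theorem, there are four per phase vector and two per translation vector. Uniformity in $C$ follows by arguing along sequences on which $\kappa$ converges.

(a) On one half, restrict the translation block to the eigenspace on which the rotation in (7) acts as $i$. This space is spanned by one sum vector and one difference vector. Write the restriction as $H_e+iH_o$, its even and odd parts in $\Lambda$. For real $\Lambda$ the matrix $H_e$ is Hermitian. Since $M^0$ is even, Lemma 4 gives, for $\Lambda=\varepsilon\zeta$,
$$
\varepsilon^{-2}H_e\to\operatorname{diag}\big(\tfrac N4\zeta^2,\ \tfrac N4\zeta^2-\tfrac A2\big),\qquad\varepsilon^{-3}H_o\to\operatorname{diag}(0,\pm B\zeta).
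$$
Hence $\varepsilon^{-4}\det(H_e+iH_o)=d_e+i\varepsilon d_o+O(\varepsilon^2)$. Here $d_e$ is real on the real axis, and $d_o\to\pm NB\zeta^3/4$.

By Lemma 1, $d_e$ has a simple real zero $\zeta_e\to\sqrt{2A/N}$. The full determinant therefore vanishes at
$$
\zeta=\zeta_e-i\varepsilon\,\frac{d_o(\zeta_e)}{d_e'(\zeta_e)}+O(\varepsilon^2)=\zeta_e\mp\frac{2iB}N\varepsilon+o(\varepsilon).
$$
This is (8). The other four translation zeros on this half have $\Lambda=o(\varepsilon)$.

(b) For $\Lambda=O(\rho)$, the phase determinant of one half is
$$
\Big(\frac\Sigma{16}\Lambda^4+\alpha\Lambda^2\Big)\Big(\frac\Sigma{16}\Lambda^4+\alpha\Lambda^2+G\varepsilon^2\Big)+o(\rho^8).\tag{14}
$$
Set $\Lambda=\sqrt\mu\,\xi$. Hurwitz's theorem locates all eight zeros and gives the formula for $\gamma$.

If $\kappa>\kappa_*$, six limiting roots are simple, nonzero and imaginary. The symmetry $\Lambda\mapsto-\bar\Lambda$ keeps the corresponding zeros on the imaginary axis. The other two are exactly $0$, by gauge invariance and evenness of the determinant.

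(c), (d) There is a single excited copy. By (12), the translation zeros are $O(\delta^\infty)$, and they vanish in the continuum. The phase entry is even, real for real $\Lambda$, and zero at $\Lambda=0$. Its other two zeros therefore have real square,
$$
\Lambda^2=-\frac{16}\Sigma\,(1+o(1))\big(N\kappa\varepsilon+O(\varepsilon^2)\big),
$$
with $\kappa=1$ in the continuum. Lemma 3 finishes the proof. $\square$

### C. Discrete model at all couplings

Put $c=1/(2\delta)=C/\sqrt{1-\omega^2}$. Then $\Delta_\delta$ is $c^2$ times the five-point Laplacian of each sublattice. Let $X$ be the space of symmetric $U$ with $\sum(1+n^2+m^2)|U_{n,m}|<\infty$. In the 1-site case we also require $U=0$ at odd $n+m$.

For real $u$ on $\Gamma_{10}$, even in each variable, put $\hat u(k,l)=\sum u_{n,m}e^{-i(nk+ml)}$ and
$$
h_u(k,l)=-\frac{\partial_k\hat u}{2\sin k}=\sum_{n>0}\sum_m n\,u_{n,m}\frac{\sin nk}{\sin k}\,e^{iml}.
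$$
The map $u\mapsto h_u$ is bounded from $X$ to the continuous functions. Since $\hat u(\pi/2,l)=0$, the inequality $h_u\ge0$ implies $\hat u\cos k\ge0$.

Let $Z$ consist of the 1- or 9-site state at $c=0$, together with all solutions $(c,U)\in(0,\infty)\times X$ of (6) such that:

- $U$ vanishes on the sublattices that are not excited;
- its restriction $u$ to each excited sublattice is positive and nonincreasing in $|n|$ and in $|m|$;
- in the 9-site case, $h_u\ge0$ on $\Gamma_{10}$.

Following the idea of preserved nodal properties in global bifurcation theory [13], we show that $Z$ is isolated.

**Lemma 5.** *Each set $Z\cap\{c\le c_1\}$ is compact. As $c\to\infty$, the members of $Z$ converge to $\Phi_*$ in $H^2$. Moreover, $Z$ is relatively open among the solutions of (6) in $[0,\infty)\times X$.*

*Proof. Bounds.* Evaluating (6) at the maximum gives $1\le\max u^2\le1+4c^2$. The difference $w_{n,m}=u_{n-1,m}-u_{n+1,m}$ is odd in $n$ and solves
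$$
(1-\Delta_\delta-W)w=0,\qquad W=u_{n-1,m}^2+u_{n-1,m}u_{n+1,m}+u_{n+1,m}^2 .\tag{15}
$$
For $n\ge1$ it is nonnegative and not identically zero, hence positive. Also $W\ge3u_{n+1,m}^2$ there. Evaluating (15) at a site gives $W\le1+5c^2$. Arguing in both directions, we get
$$
3u^2\le1+5c^2\quad\text{outside }\{-1,0,1\}^2 .\tag{16}
$$
A Schrödinger operator with a positive supersolution is nonnegative. So (15) also gives
$$
1-\Delta_\delta-3u^2\ge0\quad\text{on finitely supported functions in }\{n\ge3\}\text{ or }\{m\ge3\}.\tag{17}
$$

*Compactness.* Let $c_j\to c$ and $u_j\to u$ pointwise. If $c=0$, then $u$ takes only the values $0$ and $1$, and (16) identifies it with the prescribed state.

If $c>0$, let $u_\infty(m)=\lim_{n\to\infty}u_{n,m}$. It solves (6) and satisfies (17) on the whole sublattice. Test with $\chi u_\infty$, where $\chi$ is a cutoff at scale $\ell$:
$$
2\sum\chi^2u_\infty^4\le c^2\|u_\infty\|_\infty^2\sum|\nabla\chi|^2=O(1).
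$$
The left side grows at least linearly in $\ell$ unless $u_\infty=0$. The same holds in the other direction, so $u$ decays.

In both cases, monotonicity gives $u_j\le1/2$ outside a fixed box for large $j$. The maximum principle then gives uniform exponential decay, and hence convergence in $X$.

*Large $c$.* We use the blow-up method [14]. Suppose $\max u_j\to\infty$. Divide $u_j$ by its maximum and multiply lengths by the same number. The new sublattice spacing, $\max u_j/c_j$, is bounded. Interior difference estimates give a nonzero bounded limit $v\ge0$ with $-\Delta v=v^3$, on a square lattice or on $\mathbb R^2$. This is impossible, since nonnegative superharmonic functions are constant on both.

Thus the $u_j$ are bounded. Along a subsequence they converge locally uniformly to a positive, even, monotone solution of $\Delta u=u-u^3$. It satisfies (17) on the half-planes $x>0$ and $y>0$, so it decays by the cutoff argument. It is therefore $R$. Uniform exponential decay follows as before. The equation and (9) then bound the interpolants in $H^4$, which gives the stated convergence.

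*Openness.* Let solutions $(c_j,U_j)$ converge to $(c,U)\in Z$. A nonzero solution on a sublattice has $\max|u|\ge1$, so empty sublattices stay empty.

If $c>0$, then $0$ is the simple, isolated, lowest eigenvalue of $1-\Delta_\delta-u^2$. For large $j$, the function $u_j$ is therefore a ground state of $1-\Delta_{\delta_j}-|u_j|^2$. It has constant phase, and by symmetry and convergence it is positive.

If $c=0$, the linearization in $X$ is invertible: it equals $-2$ at the occupied sites, where symmetric functions are real, and $1$ elsewhere. Local uniqueness makes $u_j$ real. For $c_j>0$, the maximum principle off the occupied sites makes it positive.

In either case there is a finite subset of $\{n\ge1\}$ on which $w>0$ and outside which $W<1/2$. For large $j$ we have $w_j>0$ on this set. The maximum principle for (15) gives $w_j\ge0$ elsewhere. The same argument applies in $m$.

It remains to show that $h_u>0$ everywhere, since this is an open condition. At $c=0$ we have $h_u=1$. For $c>0$, note that the functions $\sin nk/\sin k$ are the irreducible characters of $SU(2)$. By character orthogonality,
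$$
h_{u^3}=h_u*h_u*h_u\quad\text{on }SU(2)\times S^1 .
$$
The function $h_u$ is nonnegative, nonzero and analytic, so it is positive almost everywhere. Hence $h_{u^3}>0$. Equation (6) reads $\hat u=\widehat{u^3}/\varsigma$, with $\varsigma=1+4c^2(\sin^2k+\sin^2l)$. Differentiating in $k$,
$$
h_u=\frac{h_{u^3}}\varsigma+\frac{4c^2\,\widehat{u^3}\cos k}{\varsigma^2}>0.\qquad\square
$$

**Lemma 6.** *In the 9-site case with $\varepsilon=\eta=0$, every member of $Z$ with $c>0$ has an eigenvalue $\Lambda>0$.*

*Proof.* Let $u$ be the restriction to $\Gamma_{10}$. Since $h_u>0$, we have $\hat u>0$ for $|k|<\pi/2$. Let $\tilde u(x,m)$ be its interpolant in $n$ with frequencies $|k|\le\pi/2$. Put $u^t_{n,m}=\tilde u(n+t,m)$ and
$$
S(t)=\langle(1-\Delta_\delta)u^t,u^t\rangle-\tfrac12\sum(u^t)^4 .
$$
The quadratic term does not depend on $t$. The transform of $\tilde u^4$ vanishes for $|k|\ge2\pi$, so Poisson summation over odd $n$ gives
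$$
S(t)={\rm const}+\tfrac12\,\widehat{\tilde u^4}(\pi,0)\cos\pi t .
$$
The coefficient is positive, being a fourfold convolution of a function that is positive for $|k|<\pi/2$ and zero otherwise. Thus $S''(0)<0$.

Since $u$ is a critical point, $S''(0)=2\langle L_+^\delta v,v\rangle$, where $v=\partial_tu^t|_{t=0}$ is odd in $n$. On odd functions $L_-^\delta$ is strictly positive, because its ground state $u$ is even. On these functions $(L_-^\delta)^{1/2}L_+^\delta(L_-^\delta)^{1/2}$ has a negative direction and positive essential spectrum. It therefore has an eigenvalue $-\Lambda^2<0$. $\square$

**Proof of Theorem 1.** Let $g_\eta$ be the inverse of $z\mapsto z+\eta|z|^2z$, so that $|g_\eta(z)-z|\le\eta|z|^3$. With $V=-g_\eta(D_+U)$, the stationary equation is
$$
U=(1-\Delta_\delta)^{-1}\big[\,|U|^2U+D_-\big(g_\eta(D_+U)-D_+U\big)\big].\tag{18}
$$
The right side is continuous and compact on $[0,c_1]\times X$, since the resolvent kernel decays exponentially and cubic terms gain weight. As $\eta\to0$ it converges uniformly on bounded sets.

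(a), (b) Choose $c_1$ so large that the members of $Z$ at $c=c_1$ lie inside the ball of Lemma 2. By Lemma 5, $Z\cap\{c\le c_1\}$ has a bounded, relatively open neighborhood $\mathcal O\subset[0,c_1]\times X$ whose closure contains no other solution of (6).

By compactness, the solutions of (18) in $\overline{\mathcal O}$ approach $Z$ as $\eta\to0$. For small $\eta$ they are therefore nonzero and avoid $\partial\mathcal O$. At $c=c_1$ they coincide with the solution of Lemma 2. At $c=0$ the only one is the prescribed state, which is nondegenerate and has degree $\pm1$.

The Leray–Schauder continuation theorem [13] now gives a connected set of solutions joining $c=0$ to $c=c_1$. We append the curve of Lemma 2 for $c\ge c_1$. This proves (a) and (b), with $K=\sqrt2\,c_1$.

(c) We treat three ranges of $c$.

*Large $c$.* If $C\ge C_*/2$, Theorem 2(a) applies. If $C<C_*/2$, then $\alpha/\rho^2$ is negative and bounded away from $0$. Formula (14) requires only $(\varepsilon,\delta)\to0$, and its first factor gives an unstable zero. So all solutions with $c\ge c_1$ are unstable, provided $c_1$ was chosen large enough and $\varepsilon$ is small.

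*Small $c$.* The solutions lie on the unique local branch from $c=0$, and we expand as in [15]. Join two occupied sites when they are neighbors in their sublattice, and let $\mathcal L$ be the Laplacian of this graph. At an occupied site of degree $d$, we have $U^2=1+(4-d)c^2+O(c^4)$. With $\Lambda=c\zeta$, the Schur complement of (4) on the nine phase directions is
$$
c^2\big(\mathcal L-\tfrac12\zeta^2\big)+O(c^3),
$$
uniformly in small $\varepsilon$. The four corners form a cycle, so $\mathcal L$ has the eigenvalue $4$. This gives an eigenvalue $\Lambda=(\sqrt8+o(1))c$, and hence instability for $0<c\le c_0$, with $c_0$ independent of $\varepsilon$.

*Intermediate $c$.* On $[c_0,c_1]$ the solutions approach the compact set $Z\cap\{c_0\le c\le c_1\}$ as $\varepsilon\to0$. Along any convergent sequence, the analytic Fredholm family (4) converges in norm, locally uniformly in $\Lambda$. The isolated eigenvalue of Lemma 6 therefore persists. Taking $\omega_0$ close enough to $1$ completes the proof. $\square$

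## IV. Conclusions & Future Challenges

Near the band edge, the discretized continuum soliton consists of four DNLS solitons: one centered on a site, two on bonds and one on a plaquette. This is why its continuation ends at nine sites. The nonlinearity of the small spinor component couples them in pairs, and the quartets (8) belong to the relative displacement within each pair. This is consistent with the breakup into a precessing pair reported in [2]. The 1-site soliton has no such relative mode, and the 2-site soliton is exactly two independent copies of it.

Several questions remain open.

- We have not shown that $(\omega_0,1)$ contains the frequencies computed in [2].
- The sets $\mathcal C_k$ may contain folds for $C<K\sqrt\mu$.
- The constant $\kappa_*$ is explicit, but we have not evaluated it.
- Theorem 2(c) leaves room for instabilities smaller than every power of $\mu$, such as those caused by lattice pinning. Deciding these would require exponential asymptotics.
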